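# Identification and Estimation of Survivor Causal Effects with Multilevel Exposures and without Monotonicity

Claude

*Autonomous unpublished manuscript*

## Abstract

When death prevents an outcome from being measured, exposures are often compared among the subjects who would survive under all of them. A substitution variable identifies this contrast if the effect of exposure on survival is monotone, but monotonicity is frequently in doubt. We allow any number of exposure levels and leave the set of survival types unknown. In place of monotonicity we assume rank similarity, a no-interaction condition on an unspecified scale that in the usual two-arm model asks only for continuous outcomes with a common support. For generic outcome distributions, we obtain a combinatorial condition that is sufficient for identification and, in the interior of the model, necessary. The two-arm model containing every survival type fails this condition, but the corresponding model with three or more arms satisfies it. All survivor causal effects, and the joint distribution of the potential survivals, are then identified with no sensitivity parameter. Effects among always-survivors remain identified if the latent type confounds the exposure. When each subject's survival is monotone in an ordered exposure, in a subject-specific direction, a four-level substitution variable suffices for any number of exposure levels above two. We also construct a root-$n$ consistent estimator that needs no smoothing.

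## 1. Introduction

A study of a non-mortality outcome must decide what to do about subjects who die before it is measured. Consider a trial that compares several doses of a drug in terms of quality of life. A high dose may save some patients and kill others, so the survivors of different arms come from different baseline populations. Robins (1986) proposed comparing outcomes among subjects who would survive under every exposure. These subjects form a principal stratum (Frangakis & Rubin, 2002), and the contrast is the survivor average causal effect.

Randomization only bounds this effect (Zhang & Rubin, 2003). Point identification can be obtained from normal mixture models (Zhang et al., 2009), or by assuming that measured covariates explain all dependence between survival under one exposure and events under another (Hayden et al., 2005). Ding et al. (2011) and Wang, Zhou & Richardson (2017) instead used a baseline variable that predicts the survival type but not the outcome within a type. The latter authors called it a substitution variable. They proved identification for a binary exposure under monotonicity, and introduced a sensitivity parameter for the case where monotonicity fails. They also observed that monotonicity is hard to defend in trials, and posed the treatment of ordinal exposures as a problem.

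Work on multilevel exposures has largely retained monotonicity. Under that assumption, Wang, Richardson & Zhou (2017) developed tests, Luo et al. (2023) obtained identification from a substitution variable or a linear outcome model, and Tong et al. (2024) used principal ignorability. Auxiliary-variable methods that dispense with it rely on additional data. Jiang et al. (2016) studied local identifiability from several trials when the outcome is observed whatever the intermediate event, which is impossible if that event is death. Trangucci et al. (2022) used two auxiliary variables that are independent given the principal stratum.

In this article we determine when a single substitution variable is enough. Proposition 1 shows that, on its own, it helps only if the survival data already determine the type probabilities. We then add rank similarity (Chernozhukov & Hansen, 2005). Theorem 1, our main result, characterizes identification under this assumption for any unknown collection of survival types. It shows that the familiar failure of identification without monotonicity is a feature of two-arm studies and of designs that resemble them, and that a third arm can remove it. The theorem also allows the exclusion restriction to fail through finitely many latent classes. Further results reduce the number of levels required of the substitution variable, relax ignorability and provide an estimator.

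The data form a three-way array, as in Kruskal (1977) and Allman et al. (2009). Their theorems do not apply, because each slice is seen through its own unknown monotone transformation and two slices may share only two components. We handle this with integrals that are invariant under such transformations.

## 2. Data, notation and causal estimands

Let the exposure $Z$ take values in $\mathcal Z=\{1,\dots,K\}$, where $K\ge2$. At baseline we observe covariates $X$ and a substitution variable $A\in\{1,\dots,L\}$. Let $S(z)$ be the potential survival indicator and $Y(z)$ the potential outcome, which is real and integrable when $S(z)=1$ and undefined otherwise. We assume consistency and no interference, and observe $n$ independent copies of $(X,A,Z,S,Y)$.

The survival type is the set $G=\{z:S(z)=1\}$, so always-survivors have $G=\mathcal Z$. Our estimands are
$$
\Delta_g(z,z')=E\{Y(z)-Y(z')\mid G=g\}\qquad(z,z'\in g).
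$$
The effect among all subjects who survive under both $z$ and $z'$ is a weighted average of these.

We call the collection of probabilities $\mathrm{pr}\{A=a,G=g,Y(z)\le y\mid X\}$, for $z\in g$, the *stratum law*. Averaging it over $X$ gives the distribution of $G$ and every $\Delta_g(z,z')$. We therefore fix a value of $X$ and omit it from the notation. All assumptions are conditional on $X$, and all objects below may vary with it.

## 3. Identification of survivor causal effects

### 3.1. The obstacle to identification

Let $U\in\{0,1,\dots,r\}$ be a latent baseline variable that determines the survival type, $G=g(U)$. The value $0$ denotes subjects who die under every exposure. The values $u\ge1$, called *classes*, have $g(u)\ne\emptyset$, and at least one has $g(u)=\mathcal Z$. Several classes may share a type. The list $g(1),\dots,g(r)$ is the *design*. Unless stated otherwise, neither $r$ nor the design is known.

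Let $\mathcal U_z=\{u:z\in g(u)\}$. Let $\pi_u\in\mathbb R^L$ have entries $\mathrm{pr}(A=a,U=u)$, and let $F_{z,u}$ be the distribution function of $Y(z)$ given $U=u$, for $u\in\mathcal U_z$.

**A.1** (Ignorability). For all $z$ and $a$, $Z\perp\!\!\!\perp\{U,Y(z)\}\mid A$ and $\mathrm{pr}(Z=z,A=a)>0$.

**A.2** (Latent exclusion restriction). For all $z$, $A\perp\!\!\!\perp Y(z)\mid U$.

**A.3** (Relevance). The vectors $\pi_1,\dots,\pi_r$ are linearly independent. For each $z$, so are the functions $F_{z,u}$, $u\in\mathcal U_z$.

With one class per type, A.2 is the exclusion restriction of Wang, Zhou & Richardson (2017), imposed in every arm. With more classes, $A$ may predict the outcome within a type, subject to the requirement $r\le L$ implicit in A.3.

Let $Q_z(y)\in\mathbb R^L$ have entries $\mathrm{pr}(A=a)\,\mathrm{pr}(S=1,Y\le y\mid Z=z,A=a)$. These functions and the law of $(Z,A)$ determine the observed law. Under A.1 and A.2,
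$$
Q_z(y)=\sum_{u\in\mathcal U_z}\pi_uF_{z,u}(y).\tag{1}
$$

A quantity is *identified* at a given law if it takes the same value under every law in the model with the same observed law. When there is just one always-survivor class we denote it by $*$. We then call a law *interior* if $\pi_0,\dots,\pi_r$ have positive entries and each $F_{z,u}$ has a bounded density with respect to $F_{z,*}$. Write $1_g\in\mathbb R^K$ for the indicator vector of $g$. All proofs are in the Supplementary Material.

**Proposition 1.** *Consider the model A.1–A.3 with one class per type. If $1_{g(1)},\dots,1_{g(r)}$ are linearly independent, the stratum law is identified. If they are dependent and the law is interior, the always-survivor distributions $(F_{z,*})_{z\in\mathcal Z}$ are not identified.*

Thus at an interior law, however rich $A$ may be, identification requires that at most $K$ of the $2^K-1$ nonempty types occur. To go further, some additional assumption is needed.

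### 3.2. Identification under rank similarity

**A.4** (Rank similarity). There are open intervals $I_z$ and increasing bijections $H_z:I_z\to(0,1)$ and $F_u:(0,1)\to(0,1)$ such that $F_{z,u}=F_u\circ H_z$ on $I_z$ whenever $z\in g(u)$.

This holds if $Y(z)=f(z,\epsilon)$, where $f$ is continuous and strictly increasing in a scalar error $\epsilon$ whose distributions given $U$ are continuous with a common interval as support. The error may otherwise depend on $U$ in any way, so survival and outcome can be strongly confounded. An example is the additive model $Y(z)=\alpha_z+\beta_U+\text{error}$, followed by an unknown increasing transformation in each arm. Individual ranks need not be preserved.

If $K=2$ and there is one class per type, only the always-survivors appear in both arms. We may then take $H_z=F_{z,*}$, and A.4 says only that outcomes are continuous with a common interval as support in each arm. In general A.4 is a real restriction, with the observable consequences given in §4.

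Our criterion concerns the design. If there is a single always-survivor class, join two exposure levels whenever some other class survives under both. The connected components of this graph are called *blocks*.

**Definition 1.** A design is *degenerate* if it has a single always-survivor class and either every block is the type of some other class, or some block is the type of two other classes.

We also need to exclude coincidences among the outcome distributions. Write $F=(F_1,\dots,F_r)^T$.

**Definition 2.** The vector $F$ is *rigid* if the following holds for all $b,b',c,c'\in\mathbb R^r$ with $b,b'$ linearly independent, and all increasing bijections $k$ of $(0,1)$:
$$
b^TF=(c^TF)\circ k,\quad b'^TF=(c'^TF)\circ k\quad\Longrightarrow\quad b=c,\quad b'=c'.
$$

In words, different linear images of the curve $F$ in the plane are different curves. Section 3.3 shows that this is the typical case.

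**Theorem 1.** *In the model A.1–A.4 the design is identified up to labelling. Moreover:*

*(i) if the design is not degenerate and $F$ is rigid, the stratum law is identified;*

*(ii) if the design is degenerate and the law is interior, $(F_{z,*})_{z\in\mathcal Z}$ is not identified.*

Rigidity is required only of the true law. A competing law may have any number of classes, any design and any outcome distributions allowed by A.1–A.4. In case (ii), the effects $\Delta_{\mathcal Z}(z,z')$ also fail to be identified, apart from a coincidence among class means displayed in the proof.

With one class per type, degeneracy has a simple meaning. The exposure levels split into two or more groups, each group is itself a survival type, and only always-survivors survive in more than one group. The two-arm study with protected and harmed subjects is the smallest example. Table 1 gives others.

Table 1. *Some designs; 12 denotes the type $\{1,2\}$*

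| $K$ | Types of the classes | Description | Degenerate |
|---|---|---|---|
| 2 | 12, 2 | Monotonicity | No |
| 2 | 12, 1, 2 | All types | Yes |
| 2 | 12, 12, 1, 2 | All types, two always-survivor classes | No |
| 3 | 123, 12, 3 | Levels 1 and 2 act alike on survival | Yes |
| 3 | 123, 12, 23, and any others | No monotonicity | No |

If $K\ge3$ and all types occur, every pair of levels is a type other than $\mathcal Z$, so the design is not degenerate.

**Corollary 1.** *Assume A.1–A.4 and that $F$ is rigid. If $K\ge3$ and all nonempty survival types occur, the distribution of $\{S(1),\dots,S(K)\}$ and all the effects $\Delta_g(z,z')$ are identified. The same holds for any $K\ge2$ and any set of types if the always-survivors comprise at least two classes.*

By the last statement, under rank similarity a violation of the usual exclusion restriction among always-survivors can restore identification in a two-arm trial.

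### 3.3. The rigidity condition

Let $\mathcal F$ be the convex set of $r$-tuples of increasing bijections of $(0,1)$, with the uniform metric, and let $J=8r+3$.

**Theorem 2.** *(i) There is a polynomial $\mathcal P(F)$ in the integrals $\int F_{u_1}\cdots F_{u_j}\,dF_u$, $j\le J$, such that $F$ is rigid whenever $\mathcal P(F)\neq0$. The set where $\mathcal P\ne0$ is open and dense in $\mathcal F$. It contains all but finitely many points of every line segment in $\mathcal F$ that meets it.*

*(ii) Let $F_u(t)=\Phi\{\Phi^{-1}(t)-\mu_u\}$, where $\Phi$ is the standard normal distribution function. If the differences $\mu_u-\mu_v$, $u\ne v$, are distinct, then $F$ is rigid.*

We call $F$ *regular* if $\mathcal P(F)\ne0$ for the polynomial constructed in the proof. Part (ii) shows that normal outcomes with a common variance, and their monotone transformations, are rigid for almost all class means. The analyst need not know that they are normal.

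### 3.4. Substitution variables with few levels

Assumption A.3 needs $L\ge r$. If the design is specified, far fewer levels may suffice. Say that a class *switches at* $z$ if its type contains exactly one of $z$ and $z+1$, and let $d_z$ be the number of such classes. Let $d$ be the largest of $d_1,\dots,d_{K-1}$ and the number of always-survivor classes.

**Theorem 3.** *Consider the model A.1, A.2 and A.4 with a specified design. The stratum law is identified if:*

*(a) for each $z<K$, at least $d_z$ classes survive under both $z$ and $z+1$;*

*(b) any $2d$ or fewer of $\pi_1,\dots,\pi_r$ are linearly independent;*

*(c) no nontrivial linear combination of $F_1,\dots,F_r$ is constant on an interval.*

Rigidity is not needed here. Condition (a) resembles the majority rule for invalid instruments (Kang et al., 2016). Condition (b) holds for almost all $\pi_1,\dots,\pi_r$ when $L\ge2d$. Condition (c) holds, for example, for linearly independent analytic densities.

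Two cases with one class per type address the ordinal exposure problem. Under monotonicity the types are $\{j,\dots,K\}$ and $d=1$. Hence *a binary substitution variable suffices for every $K$*, whereas solving (1) arm by arm needs $K$ levels.

Suppose instead that increasing exposure can only help some subjects and can only harm the rest. The types are then the $2K-1$ sets of the form $\{j,\dots,K\}$ or $\{1,\dots,j\}$. At each $z$, two of them switch and $K-1$ survive under both levels. Hence *four levels suffice for every $K\ge3$*.

Four levels also suffice for a three-arm trial with no ordering at all.

**Proposition 2.** *Consider the model A.1, A.2 and A.4 with $K\ge3$ and one class for each nonempty type. If any $2^{K-1}$ of the vectors $\pi_1,\dots,\pi_r$ are linearly independent and $F$ is rigid, the stratum law is identified.*

### 3.5. Relaxing ignorability

In an observational study the latent class may also influence exposure.

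**A.5** (Latent ignorability). For all $z$ and all classes $u$, $Z\perp\!\!\!\perp\{A,Y(z)\}\mid U$ and $e_{z,u}=\mathrm{pr}(Z=z\mid U=u)>0$.

Unlike A.1, this permits unmeasured confounding of exposure, although it does not let $A$ affect exposure directly.

**Theorem 4.** *Consider the model A.2–A.5. Suppose that $F$ is rigid, and that the design has either two or more always-survivor classes or a single block. Then $\mathrm{pr}\{A=a,G=\mathcal Z,Y(z)\le y\}$ is identified for all $a,z,y$, and hence so is every $\Delta_{\mathcal Z}(z,z')$.*

Deng et al. (2021) also used a substitution variable under unmeasured confounding. They assumed monotonicity and identified the effect among the always-survivors of one exposure group.

## 4. Parameterization and estimation

We now estimate the effects in the setting of Theorem 1(i). We work within one value of $X$; if $X$ takes finitely many values, the resulting estimates can be averaged. The transformations $H_z$ need not be estimated. Define
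$$
T_{z,j}=\int Q_z^{\otimes j}\otimes dQ_z,\qquad M_z=\int Q_zQ_z^T\,d(1^TQ_z),\qquad m_z=\int y\,dQ_z(y),
$$
and estimate these by substituting the empirical version of $Q_z$. The first two depend on outcomes only through their within-arm ranks.

For $D\subseteq\mathcal Z$, the rank of $\sum_{z\in D}M_z$ is the number of classes whose type meets $D$. By inclusion–exclusion, these ranks determine the number $r_g$ of classes of each type. We estimate each rank by the number of empirical eigenvalues above $n^{-1/4}$.

Given the design, our parameter is $\theta=(W_g)_g$, a list of subspaces of $\mathbb R^L$ with $\dim W_g=r_g$ whose sum is direct. It ranges over an open subset $\Theta$ of a product of Grassmann manifolds. Its true value is $W_g=\mathrm{span}\{\pi_u:g(u)=g\}$.

Let $P_g$ be the projection onto $W_g$ that annihilates the other subspaces and the orthogonal complement of $\sum_hW_h$. Put $R_{zz'}=\sum_{g\ni z,z'}P_g$. At the true value, the curves $R_{zz'}Q_z$ and $R_{zz'}Q_{z'}$ agree up to reparameterization. Therefore, for all $z,z'$ and $0\le j\le J$,
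$$
(I-R_{zz})M_z=0,\qquad R_{zz'}^{\otimes(j+1)}(T_{z,j}-T_{z',j})=0,\tag{2}
$$
while
$$
\Delta_g(z,z')=\frac{1^TP_g(m_z-m_{z'})}{1^TP_gT_{z,0}}.\tag{3}
$$

Fix a compact subset of $\Theta$ for each design. Let $\hat\theta$ minimize, over the subset for the estimated design, the sum of squares of the empirical left-hand sides of (2). Define $\hat\Delta_g(z,z')$ by substitution in (3).

**Theorem 5.** *Assume A.1–A.4, that the design is not degenerate, that $F$ is regular and that $E(Y^2\mid S=1)<\infty$. Suppose that the true $\theta$ is interior to the chosen compact set. Then the estimated design is correct with probability tending to one, and the variables $n^{1/2}\{\hat\Delta_g(z,z')-\Delta_g(z,z')\}$ are jointly asymptotically normal with mean zero.*

## 5. Discussion

Monotonicity restricts how exposure acts on survival, and rank similarity restricts how it acts on the outcome. The second cannot replace the first in the usual two-arm model, but it can once a third arm is added. This bears on the design of trials: an intermediate dose can make the effect among always-survivors identifiable, provided that it produces its own pattern of survival.

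The assumptions remain substantive. The outcome must be continuous, the latent classes finite in number, and exposure must shift quantiles in the same way in all classes. Equations (2) are overdetermined and can be used to check the model, although they cannot confirm it. Our asymptotics are pointwise, and precision should be expected to be poor near a degenerate design or when $A$ separates the classes weakly. We have not studied finite-sample performance, and the value of $J$ was chosen for a short proof. Efficient estimation, estimation with continuous covariates, and estimation in the settings of §§3.4 and 3.5 remain open.

# Supplementary Material

A tilde marks a second law in the model with the same observed law. Under A.4 the two laws share $I_z$, which is the interior of the support of the observed outcome in arm $z$. We write $k_z=H_z\circ\tilde H_z^{-1}$, and extend increasing bijections of $(0,1)$ continuously to $[0,1]$.

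## S1. Three lemmas

Mixtures with varying weights are determined up to a change of basis (Henry et al., 2014). The first lemma shows that here the change of basis is triangular.

**Lemma 1.** *Under A.1–A.3 the two laws have the same design after relabelling. There is an invertible matrix $N$, with $N_{vu}=0$ unless $g(u)\subseteq g(v)$, such that*
$$
\pi_u=\sum_vN_{vu}\tilde\pi_v,\qquad \tilde F_{z,v}=\sum_{u\in\mathcal U_z}N_{vu}F_{z,u}\quad(v\in\mathcal U_z).\tag{S1}
$$

*Proof.* Let $V_z$ be the span of the values of $Q_z$. By (1) and the independence of the $F_{z,u}$, $V_z=\mathrm{span}\{\pi_u:u\in\mathcal U_z\}$. By the independence of the $\pi_u$, for nonempty $D\subseteq\mathcal Z$,
$$
\bigcap_{z\in D}V_z=\mathrm{span}\{\pi_u:g(u)\supseteq D\}.\tag{S2}
$$
The left-hand side is observed. Its dimension is the number of classes whose type contains $D$, and downward induction on $D$ gives the number of each type.

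Applying (S2) to both laws with $D=g(u)$ gives the first equation of (S1) and the pattern of zeros. The matrix $N$ is invertible because it relates two bases of $\sum_zV_z$. Substituting in (1) and comparing coefficients of $\tilde\pi_v$ gives the second equation. ∎

**Lemma 2.** *Suppose that both laws satisfy A.4 and $F$ is rigid. Let $v,v'$ be classes of the second law that survive under both $z$ and $z'$, with $\tilde F_{z,v}$ and $\tilde F_{z,v'}$ linearly independent. If $\tilde F_{s,w}=(b_{s,w}^TF)\circ H_s$ for $s\in\{z,z'\}$ and $w\in\{v,v'\}$, then $b_{z,v}=b_{z',v}$.*

*Proof.* We have $\tilde F_w=(b_{s,w}^TF)\circ k_s$ for both values of $s$. Hence $b_{z,w}^TF=(b_{z',w}^TF)\circ k_{z'}\circ k_z^{-1}$ for $w=v,v'$. The vectors $b_{z,v}$ and $b_{z,v'}$ are linearly independent, so rigidity applies. ∎

For $w\in\mathbb R^r$, let $w^z$ be $w$ with its entries outside $\mathcal U_z$ set to zero.

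**Lemma 3.** *Let the design be nondegenerate. Let $v$ be a class, and suppose $w_u=0$ unless $g(u)\subseteq g(v)$. Suppose that $1^Tw^z$ is constant over $z\in g(v)$, and that $w^z=w^{z'}$ whenever $v$ and some other class both survive under $z$ and $z'$. Then $w_u=0$ unless $g(u)=g(v)$.*

*Proof.* If there is an always-survivor class other than $v$, all $w^z$ with $z\in g(v)$ coincide. When $g(u)\subsetneq g(v)$, comparing $z\in g(u)$ with $z'\in g(v)\setminus g(u)$ gives $w_u=0$.

Otherwise $v=*$, and $w^z$ is constant on each block. The type of any $u\ne*$ lies within a block, and the same comparison gives $w_u=0$ unless it is the whole block. For $z$ in a block $C$,
$$
1^Tw^z=w_*+\sum_{u\ne*:\,g(u)=C}w_u .
$$
By nondegeneracy the last sum is empty for some block, so it is zero for every block. It has at most one term, which must therefore vanish. ∎

## S2. Proofs of Proposition 1 and Theorem 1

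*Sufficiency in Proposition 1.* The design is identified by Lemma 1. The equations $Q_z(\infty)=\sum_{u\in\mathcal U_z}\pi_u$ determine the $\pi_u$ when the $1_{g(u)}$ are independent. Then (1) and A.3 determine the $F_{z,u}$.

*Theorem 1(i).* By (S1), $\tilde F_{z,v}=(b_{z,v}^TF)\circ H_z$, where $b_{z,v}=w^z$ and $w$ is row $v$ of $N$. Total mass gives $1^Tb_{z,v}=1$. Lemma 2 supplies the other hypothesis of Lemma 3, so $N_{vu}=0$ unless $g(u)=g(v)$. Consequently, for $z\in g$,
$$
\sum_{v:\,g(v)=g}\tilde\pi_v\tilde F_{z,v}=\sum_{u:\,g(u)=g}\Big(\sum_vN_{vu}\tilde\pi_v\Big)F_{z,u}=\sum_{u:\,g(u)=g}\pi_uF_{z,u}.\tag{S3}
$$
Thus the stratum laws agree.

*Necessity in Proposition 1.* Linear dependence gives a nonzero vector $(\lambda_u)_{u\ne*}$ and a number $\kappa$ with $\sum_{u\ne*}\lambda_u1_{g(u)}=\kappa1_{\mathcal Z}$. Both may be scaled to be arbitrarily small. For classes $u\ne*$ set $\tilde\pi_u=\pi_u-\lambda_u\pi_*$ and $\tilde F_{z,u}=F_{z,u}$, and put
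$$
\tilde\pi_*=(1+\kappa)\pi_*,\qquad\tilde\pi_0=\pi_0+\Big(\sum_{u\neq *}\lambda_u-\kappa\Big)\pi_*,\qquad
\tilde F_{z,*}=\frac{F_{z,*}+\sum_{u\in\mathcal U_z\setminus\{*\}}\lambda_uF_{z,u}}{1+\kappa}.
$$
At an interior law and for small $\lambda$, the $\tilde\pi_u$ are positive, and $\tilde F_{z,*}$ is a distribution function with a positive density with respect to $F_{z,*}$. The law of $A$ and the right-hand side of (1) are unchanged. Both transformations are invertible, so A.3 persists.

Draw $(A,U)$ from $\tilde\pi$, draw the potential outcomes given $U$ from $\tilde F_{z,u}$, and draw $Z$ given $A$ as before, using independent randomizations. This gives a law satisfying A.1–A.3 with the same observed law. By A.3, $\tilde F_{z,*}\ne F_{z,*}$ whenever $\lambda_u\neq0$ for some $u\in\mathcal U_z$.

If $\mu_{z,u}$ denotes the mean of $F_{z,u}$, the always-survivor mean in arm $z$ moves by
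$$
(1+\kappa)^{-1}\sum_{u\in\mathcal U_z\setminus\{*\}}\lambda_u(\mu_{z,u}-\mu_{z,*}).
$$
Some $\Delta_{\mathcal Z}(z,z')$ therefore changes unless these $K$ quantities are all equal.

*Theorem 1(ii).* We use the same construction. If every block is the type of a class other than $*$, choose one such class per block, set $\lambda_u=t$ on these classes and take $\kappa=t$. If a block is the type of two classes, give them the values $t$ and $-t$ and take $\kappa=0$. All other $\lambda_u$ are zero.

It remains to verify A.4. For each block $C$, the function
$$
F^C=\Big(F_*+\sum_{u\ne *:\,g(u)=C}\lambda_uF_u\Big)\Big/(1+\kappa)
$$
is an increasing bijection of $(0,1)$ for small $t$. Take $\tilde H_z=F^C\circ H_z$ for $z\in C$. Let $\tilde F_*$ be the identity, and let $\tilde F_u=F_u\circ(F^C)^{-1}$ for $u\ne*$ with $g(u)\subseteq C$. Then $\tilde F_{z,u}=\tilde F_u\circ\tilde H_z$ whenever $z\in g(u)$. ∎

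## S3. Proof of Theorem 2

### Part (i)

Integrals of polynomial forms along a path are invariant under reparameterization. They go back to Chen (1958), and Pfeffer et al. (2019) used them to recover a linear map applied to a known path. Here the path and two linear maps are all unknown.

The case $r=1$ is vacuous, so let $r\ge2$. We construct $\mathcal P$ so that $\mathcal P(F)\ne0$ implies two properties. The second is needed for Theorem 5.

**(R1)** If $b,b'$ are linearly independent and $\int(b^TF)^jd(b'^TF)=\int(c^TF)^jd(c'^TF)$ for $2\le j\le J$, then $b=c$.

**(R2)** If $v\ne v'$, $\delta,\delta'\in\mathbb R^r$ and $j\int F_v^{j-1}(\delta^TF)\,dF_{v'}+\int F_v^j\,d(\delta'^TF)=0$ for $2\le j\le J$, then $\delta=0$.

Property (R1) implies rigidity: change variables to obtain $b=c$, and then exchange the primed and unprimed vectors.

*Step 1: many of the relevant forms are not closed.* Identify $b\in\mathbb R^r$ with the constant one-form $b^Tdx$. The equations in (R1) say that
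$$
\omega_j=(b^Tx)^j\,b'-(c^Tx)^j\,c'
$$
integrates to zero along $F$. This form is closed if and only if
$$
(b^Tx)^{j-1}\,b\wedge b'=(c^Tx)^{j-1}\,c\wedge c'.
$$
If that holds for both $j$ and $j+1$, then $b=c$, since $b\wedge b'\ne0$. So when $b\ne c$, at least $4r+1$ of $\omega_2,\dots,\omega_J$ are not closed.

For (R2) the forms are $\eta_j=jx_v^{j-1}(\delta^Tx)\,dx_{v'}+x_v^j\,\delta'$, and
$$
d\eta_j=jx_v^{j-2}\big\{(j-1)(\delta^Tx)\,dx_v\wedge dx_{v'}+x_v(\delta\wedge dx_{v'}+dx_v\wedge\delta')\big\}.
$$
If this vanishes for two values of $j$, subtracting the expressions in braces gives $\delta=0$. So when $\delta\ne0$, at least $8r+1$ of the $\eta_j$ are not closed.

In each case the number of nonclosed forms exceeds the number $p$ of parameters, which is $4r$ or $2r$.

*Step 2: a dimension count.* Among one-forms whose coefficients are homogeneous polynomials of degree $j$, choose a complement $\Omega_j$ to the closed forms. Let $\mathcal E=\bigoplus_{j=2}^J\Omega_j^*$ and $q=\dim\mathcal E$. Integration along a continuous path $\gamma$ of bounded variation defines a point $\xi(\gamma)=(\xi_2,\dots,\xi_J)\in\mathcal E$.

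A form of degree $j$ decomposes linearly as $\omega^\circ+d\psi$, with $\omega^\circ\in\Omega_j$ and $\psi$ a homogeneous polynomial. Its integral along a path from $0$ to $1=(1,\dots,1)^T$ is
$$
\xi_j(\omega^\circ)+\psi(1).
$$
This is an affine function of $\xi_j$, and it is nonconstant exactly when the form is not closed. Different degrees involve different coordinates of $\mathcal E$. By Step 1, for fixed parameters with $b,b'$ independent and $b\ne c$, or with $\delta\ne0$, the points $\xi$ satisfying the equations form an empty set or an affine space of dimension at most $q-p-1$.

We use three facts about semialgebraic sets (Bochnak et al., 1998, Ch. 2; van den Dries, 1998, Ch. 4). A semialgebraic subset of $\mathbb R^p\times\mathbb R^q$ whose fibres over $\mathbb R^p$ have dimension at most $s$ has dimension at most $p+s$. Its projections are semialgebraic and have no larger dimension. A semialgebraic subset of $\mathbb R^q$ of dimension less than $q$ lies in the zero set of a nonzero polynomial.

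Apply these facts to the set of parameters and points $\xi$ that satisfy the equations, for (R1) and for each pair $(v,v')$ in (R2). Multiplying the resulting polynomials gives a nonzero polynomial $P$ on $\mathcal E$ such that $P\{\xi(F)\}=0$ whenever (R1) or (R2) fails. Put $\mathcal P(F)=P\{\xi(F)\}$.

*Step 3: $\mathcal P$ does not vanish identically on $\mathcal F$.* The values of $\xi$ on polygonal loops based at $0$ form an additive subgroup of $\mathcal E$, by concatenation and reversal. This subgroup spans $\mathcal E$. Indeed, a linear functional vanishing on it is a form in $\bigoplus_j\Omega_j$ with zero integral around every such loop. That form is closed, so each homogeneous part is closed and hence zero.

The subgroup therefore contains a lattice of full rank, and a nonzero polynomial cannot vanish on a translate of such a lattice. Following a suitable loop by the segment from $0$ to $1$, we obtain a Lipschitz path $\gamma:[0,1]\to\mathbb R^r$ from $0$ to $1$ with $P\{\xi(\gamma)\}\ne0$.

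Let $F^t(y)=(1-t)y1+t\gamma(y)$. For small $t>0$ each coordinate is strictly increasing, so $F^t\in\mathcal F$. The function $P\{\xi(F^t)\}$ is a polynomial in $t$ that is nonzero at $t=1$. It is therefore nonzero for some small $t>0$.

*Step 4: openness and density.* Uniform convergence in $\mathcal F$ gives uniform convergence of the integrands and weak convergence of the measures $dF_u$. Hence $\mathcal P$ is continuous. On a line segment $\mathcal P$ is a polynomial in one variable, so it has finitely many zeros unless it vanishes identically there. Joining any $F$ to the point found in Step 3 proves density. ∎

### Part (ii)

Rigidity is unchanged by a common reparameterization, so we take $F_u(y)=\Phi(y-\mu_u)$ on $\mathbb R$ and let $k$ be an increasing bijection of $\mathbb R$. Put $\Psi=1-\Phi$ and $\Psi_w(y)=\sum_uw_u\Psi(y-\mu_u)$. For $w\ne0$, let $\alpha(w)$ be the largest $\mu_u$ with $w_u\ne0$, and call that $w_u$ the leading coefficient. As $y\to\infty$, $\Psi_w(y)$ equals its leading term times $1+O(e^{-\varepsilon y})$ for some $\varepsilon>0$.

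Letting $y\to\infty$ in the premise of Definition 2 shows that $1^Tb=1^Tc$ and $1^Tb'=1^Tc'$. Hence
$$
\Psi_b=\Psi_c\circ k,\qquad\Psi_{b'}=\Psi_{c'}\circ k.
$$
Applying the same invertible linear combinations to $(b,b')$ and $(c,c')$, we may assume that $\alpha=\alpha(b)>\alpha'=\alpha(b')$ and that $b,b'$ have leading coefficient $1$. The leading coefficients $C,C'$ of $c,c'$ are then positive.

Let $\Lambda=-\log\Psi$. Its derivative $h$ satisfies $h(s)-s\to0$ as $s\to\infty$. We have
$$
\Lambda\{k(y)-\alpha(c)\}-\Lambda(y-\alpha)=\log C+o(1).
$$
Since $h\to\infty$, it follows that $k(y)-y\to\alpha(c)-\alpha$. In the same way $k(y)-y\to\alpha(c')-\alpha'$. Thus $\alpha(c)-\alpha(c')=\alpha-\alpha'>0$, and distinctness of the differences gives $\alpha(c)=\alpha$ and $\alpha(c')=\alpha'$.

Therefore $\delta(y)=k(y)-y\to0$, and
$$
\int_y^{k(y)}h(s-\alpha)\,ds=\log C+O(e^{-\varepsilon y}),\qquad
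\int_y^{k(y)}h(s-\alpha')\,ds=\log C'+O(e^{-\varepsilon y}).
$$
Subtraction gives $\delta(y)\{\alpha-\alpha'+o(1)\}=\log(C'/C)+O(e^{-\varepsilon y})$. Hence $C=C'$ and $\delta(y)=O(e^{-\varepsilon y})$. The first integral then tends to zero, so $C=C'=1$.

It follows that $w=c-b$ involves only means below $\alpha$, and $w'=c'-b'$ only means below $\alpha'$. By the mean value theorem,
$$
\Psi_w\{k(y)\}=\Psi_b(y)-\Psi_b\{k(y)\}=\delta(y)\,\Phi'(y-\alpha)\{1+o(1)\}.
$$
If $w=0$, then $\delta(y)=0$ for all large $y$. If $w\ne0$, then $y^{-1}\log|\delta(y)|\to\alpha(w)-\alpha$. The same statements hold for $w'$ and $\alpha'$. So either $w=w'=0$, or $\alpha-\alpha(w)=\alpha'-\alpha(w')>0$. The latter contradicts distinctness of the differences, because $\alpha\ne\alpha'$. ∎

## S4. Proofs of Theorem 3 and Proposition 2

In both proofs, $B_u=\pi_u1_{g(u)}^T$ and $\tilde B_u=\tilde\pi_u1_{g(u)}^T$ are $L\times K$ matrices.

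*Theorem 3, Step 1: aligning the arms.* Fix $z<K$. Let $V$ and $\tilde V$ be the spans of the $\pi_u$ and of the $\tilde\pi_u$ over classes that switch at $z$.

If $d_z>0$, both spaces contain $Q_{z+1}(\infty)-Q_z(\infty)$, which is nonzero by (b). Hence $\dim(V+\tilde V)\le2d_z-1$. By (a) and (b), the $\pi_u$ with $u\in\mathcal U_z\cup\mathcal U_{z+1}$ span at least $2d_z$ dimensions. If $d_z=0$, then $V+\tilde V=\{0\}$. In either case there is a vector $c$ orthogonal to $V+\tilde V$ with $c^T\pi_u\ne0$ for some $u\in\mathcal U_z\cap\mathcal U_{z+1}$.

Let $\varphi=\sum_{u\in\mathcal U_z\cap\mathcal U_{z+1}}(c^T\pi_u)F_u$. The first law gives $c^TQ_s=\varphi\circ H_s$ for $s=z,z+1$. The second gives $c^TQ_z\circ\tilde H_z^{-1}=c^TQ_{z+1}\circ\tilde H_{z+1}^{-1}$. Thus $\varphi\circ k=\varphi$, where $k=k_{z+1}\circ k_z^{-1}$.

We now iterate $k$, as in Torgovitsky (2015) and D'Haultfœuille & Février (2015). If $k$ is not the identity, take a maximal open interval on which it has no fixed point. The iterates of all points of this interval converge to the same endpoint. By continuity $\varphi$ is constant on the interval, contradicting (c).

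So all the $k_z$ coincide. Absorbing their common value into the $\tilde F_u$, we may assume $\tilde H_z=H_z$, and (1) becomes
$$
\sum_uB_uF_u=\sum_u\tilde B_u\tilde F_u.\tag{S4}
$$

*Step 2: separating the types.* We claim that if $\sum_uw_uB_u=\rho1_g^T$ for some $\rho\in\mathbb R^L$ and nonempty $g$, then $w_u=0$ unless $g(u)=g$. Put $s_z(g)=1(z+1\in g)-1(z\in g)$. Subtracting adjacent columns gives
$$
\sum_uw_us_z\{g(u)\}\pi_u=s_z(g)\rho,
$$
where the sum has at most $d$ nonzero terms. When $s_z(g)=0$, every term vanishes by (b). This proves the claim for $g=\mathcal Z$.

For other $g$, each $z$ with $s_z(g)\ne0$ expresses $\rho$ using at most $d$ of the $\pi_u$. By (b) any two such expressions have the same coefficients. So if $w_u\ne0$, there is $\sigma\in\{1,0,-1\}$ with $s_z\{g(u)\}=\sigma s_z(g)$ for all $z$. That is, $g(u)$ is $g$, $\mathcal Z$ or $\mathcal Z\setminus g$. There are at most $2d$ classes of the last two kinds, and a column $z\notin g$ shows that the sum of $w_u\pi_u$ over them is zero. Their coefficients vanish by (b), which proves the claim.

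Taking $g=\mathcal Z$ and $\rho=0$, and applying (b) to the always-survivor classes, shows that the $B_u$ are linearly independent. So are the $F_u$, by (c). The values of (S4) therefore span the $r$-dimensional space $\mathrm{span}\{B_u\}$. They also lie in the span of the $r$ matrices $\tilde B_u$, so the two spans are equal.

By the claim, $\tilde B_v\in\mathrm{span}\{B_u:g(u)=g(v)\}$. These subspaces form a direct sum as the type varies, so (S4) holds separately for each type. This is equality of the stratum laws. ∎

*Proposition 2.* Rigidity with $k$ equal to the identity implies that $F_1,\dots,F_r$ are linearly independent. Since $|\mathcal U_z|=2^{K-1}$, the coordinates of $Q_z$ span the $2^{K-1}$-dimensional space generated by the $F_{z,u}$. The $2^{K-1}$ functions $\tilde F_{z,v}$ must be another basis of it. Hence $\tilde F_{z,v}=(b_{z,v}^TF)\circ H_z$, with $b_{z,v}$ supported on $\mathcal U_z$.

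As $K\ge3$, any two levels share at least two classes. By Lemma 2, $b_{z,v}$ does not depend on $z\in g(v)$. Its entries $b_{vu}$ therefore vanish unless $g(u)\supseteq g(v)$. The matrix $(b_{vu})$ is triangular with respect to inclusion. Its diagonal is nonzero, because its restriction to each $\mathcal U_z$ is invertible.

Comparing coefficients of $F_{z,u}$ in (1) gives $B_u=\sum_vb_{vu}\tilde B_v$. Inverting,
$$
\tilde B_v=\sum_{u:\,g(u)\subseteq g(v)}(b^{-1})_{uv}B_u .
$$
If $g(u)\subsetneq g(v)$, subtract a column $z'\in g(v)\setminus g(u)$ from a column $z\in g(u)$. The left-hand side vanishes and the right-hand side involves at most $2^{K-1}$ of the vectors $\pi_1,\dots,\pi_r$, so $(b^{-1})_{uv}=0$. Thus $b$ is diagonal. Its rows sum to one, so it is the identity and the stratum laws agree. ∎

## S5. Proof of Theorem 4

Under A.2 and A.5, the observed vector with entries $\mathrm{pr}(Z=z,A=a,S=1,Y\le y)$ equals $\sum_{u\in\mathcal U_z}\pi_ue_{z,u}F_{z,u}(y)$. The proof of Lemma 1 applies with $e_{z,u}F_{z,u}$ in place of $F_{z,u}$. It gives a common design, a triangular matrix $N$, and
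$$
\tilde F_{z,v}=(b_{z,v}^TF)\circ H_z,\qquad(b_{z,v})_u=1(u\in\mathcal U_z)\,N_{vu}\,e_{z,u}/\tilde e_{z,v}.
$$

Let $v$ be an always-survivor class. By the hypothesis on the design, any two levels are connected by a chain in which consecutive levels share a class other than $v$. By Lemma 2, $b_{z,v}$ is a vector $b_v$ that does not depend on $z$. It is therefore supported on the always-survivor classes, and so is row $v$ of $N$.

For an always-survivor class $u$, sum the identity $\tilde e_{z,v}(b_v)_u=N_{vu}e_{z,u}$ over $z$. Exposure probabilities sum to one, so $(b_v)_u=N_{vu}$. The calculation (S3) now applies with $g=\mathcal Z$. ∎

## S6. Proof of Theorem 5

*The empirical moments and the design.* Each entry of $\hat T_{z,j}$ is a V-statistic with a bounded kernel, multiplied by a smooth function of the sample frequencies of $(Z,A)$. The entries of $\hat M_z$ are sums of entries of $\hat T_{z,2}$, and $\hat m_z$ is a smooth function of sample means with finite variance. These statistics are therefore jointly asymptotically normal at rate $n^{1/2}$.

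The function $Q_z$ is continuous and $1^TQ_z$ is strictly increasing on $I_z$. Hence $c^TM_zc=0$ if and only if $c^TQ_z\equiv0$, so the positive semidefinite matrix $M_z$ has range $V_z$. This proves the rank formula of §4. Eigenvalues are estimated with error $O_p(n^{-1/2})$, so the estimated design is correct with probability tending to one.

*Uniqueness of the solution of (2).* Let $\tilde\theta$ be a solution, and choose a basis $\{\tilde\pi_v:g(v)=g\}$ of each $\tilde W_g$. The first equation gives $V_z\subseteq\bigoplus_{g\ni z}\tilde W_g$, and equality follows by dimension. As in Lemma 1, there is a triangular $N$ with $\pi_u=\sum_vN_{vu}\tilde\pi_v$ and
$$
Q_z=\sum_{v\in\mathcal U_z}\tilde\pi_v\,(b_{z,v}^TF)\circ H_z ,
$$
where $b_{z,v}$ is row $v$ of $N$ with entries outside $\mathcal U_z$ set to zero. For fixed $z$ these vectors are linearly independent, since they relate two bases of $V_z$.

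Expand the second equation of (2) in tensor products of the $\tilde\pi_v$, for $v\in\mathcal U_z\cap\mathcal U_{z'}$. For $j=0$, the coefficient of $\tilde\pi_v$ is $1^T(b_{z,v}-b_{z',v})$. In general, the coefficient of $\tilde\pi_v^{\otimes j}\otimes\tilde\pi_{v'}$ is
$$
\int(b_{z,v}^TF)^jd(b_{z,v'}^TF)-\int(b_{z',v}^TF)^jd(b_{z',v'}^TF).\tag{S5}
$$
All of these vanish. By (R1), $b_{z,v}=b_{z',v}$ whenever a second shared class $v'$ exists. Lemma 3 gives $N_{vu}=0$ unless $g(u)=g(v)$, so $\tilde\theta=\theta$.

*Injectivity of the derivative.* Represent a tangent vector at $\theta$ by bases $\pi_u(t)=\pi_u+t\rho_u$. Suppose that the left-hand sides of (2) have zero derivative at $t=0$, and denote derivatives there by dots.

The first equation gives $\dot R_{zz}\pi_u=0$ for $u\in\mathcal U_z$. Differentiating the identity $\{I-R_{zz}(t)\}\pi_u(t)=0$ then gives $\rho_u\in V_z$. So the first equation holds exactly for small $t$. The preceding construction yields a smooth triangular $N(t)$ with $N(0)=I$.

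The coefficients in the tensor expansion vanish at $t=0$, so their derivatives must vanish too. Put $\delta=\dot b_{z,v}-\dot b_{z',v}$ and $\delta'=\dot b_{z,v'}-\dot b_{z',v'}$. The case $j=0$ gives $1^T\delta=0$. The derivative of (S5) is the expression in (R2), so $\delta=0$ whenever a second shared class exists.

Lemma 3, applied to the rows of $\dot N$, gives $\dot N_{vu}=0$ unless $g(u)=g(v)$. Thus $\rho_u=-\sum_v\dot N_{vu}\pi_v$ lies in $W_{g(u)}$, and the tangent vector is zero.

*Conclusion.* The empirical criterion converges uniformly on the compact set to a continuous function whose only zero is $\theta$. Hence $\hat\theta$ is consistent. In a chart around $\theta$, let $\hat\psi$ stack the empirical left-hand sides of (2), and let $\Gamma$ be their population Jacobian at $\theta$. We have shown that $\Gamma$ has full column rank. Expanding the first-order condition gives
$$
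\hat\theta-\theta=-(\Gamma^T\Gamma)^{-1}\Gamma^T\hat\psi(\theta)+o_p(n^{-1/2}),
$$
where $\hat\psi(\theta)$ is linear in the errors of the empirical moments. The denominator of (3) is $\mathrm{pr}(G=g)>0$, so the delta method completes the proof. ∎
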